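\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of the Asymptotic Capacity of $X$-Secure $T$-Private\\
Information Retrieval with Graph Based Replicated Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jia and Jafar showed that $X$-secure $T$-private information retrieval from $N$
servers is possible at rate $(\rho_{\min}-X-T)/N$ whenever each message is stored
at $\rho_{\min}$ or more servers. Their proof combines cross-subspace alignment
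with dual Generalized Reed Solomon codes. In this work the theorem is proved from
additive secret sharing and the invertibility of a Vandermonde matrix, by adapting
a construction of Fosli, Ishai, Kolobov and Wootters. The desired message is
written as a sum of terms, each known to sufficiently many servers, and the servers
transmit that sum. The same one-page argument attains the linear programming upper
bound of Jia and Jafar for every storage pattern, a result for which Jia and Jia
needed a more elaborate scheme and an auxiliary problem. A short proof of the upper
bound and a derivation of the $2$-matching capacity formula complete the account.
\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user download one of many messages from
$N$ servers while hiding which message is wanted \cite{CGKS}. Its capacity, the best
ratio of desired symbols to downloaded symbols, was found by Sun and Jafar \cite{SJ}
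for fully replicated storage. In the $X$-secure $T$-private version, any $X$ servers
must learn nothing about the messages, and any $T$ servers must learn nothing about
the demand. Jia, Sun and Jafar \cite{JSJ} determined its asymptotic capacity using
cross-subspace alignment. Raviv, Tamo and Yaakobi \cite{RTY} introduced graph based
storage, where each message is kept only by a prescribed subset of the servers.

The subject of this work is the paper of Jia and Jafar \cite{JJ}, which combines these
constraints into a problem called GXSTPIR and proves three theorems. The first is the
achievability of the rate $(\rho_{\min}-X-T)/N$. Its proof uses cross-subspace
alignment, an identity for dual Generalized Reed Solomon (GRS) codes, and an
invertibility lemma for Cauchy--Vandermonde matrices from \cite{JSJ}. The second is an
upper bound given by a linear program. The third determines the asymptotic capacity
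when $X=0$ and no message has more than $T+2$ copies, by adding a private computation
scheme. Later, Jia and Jia \cite{HJ} proved that the upper bound is always tight, also
for private linear computation. They keep the alignment and the dual GRS structure,
add a Vandermonde decomposition of Cauchy matrices, solve an augmented system with
non-uniform security and privacy thresholds, and then merge its servers. These are the
only proofs of the general achievability results that we know of.

Our contribution is a single elementary scheme that gives all of these achievable
rates for GXSTPIR. It needs no alignment, dual codes, Cauchy matrices or augmented
system. Its ingredients are not new. Messages and demands are protected by the
replicated (CNF) secret sharing of Ito, Saito and Nishizeki \cite{ISN}, and the shares
are multiplied term by term, as is usual in secure computation \cite{Maurer}. The
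closest earlier work is that of Fosli, Ishai, Kolobov and Wootters \cite{FIKW}, who
combine CNF sharing with an MDS code to obtain high-rate homomorphic secret sharing
when every input is shared among all servers; see also Blackwell and Wootters
\cite{BW}. Transmitting a sum of arbitrarily placed vectors is also the task of
heterogeneous gradient coding \cite{JM}. What we add is the observation that the CNF
construction survives arbitrary storage patterns and unequal downloads, and that the
condition for it to work is exactly the constraint set of the linear program in
\cite{JJ}. Our converse is a condensed form of the argument in \cite{JJ}. No result of
\cite{JJ}, \cite{HJ} or \cite{FIKW} is assumed.

\emph{Notation:} We write $[N]=\{1,\dots,N\}$ and
$S_{\mathcal I}=(S_n)_{n\in\mathcal I}$, and likewise for queries and answers.
Entropies are in $q$-ary units. We set $\min\emptyset=\infty$ and $1/\infty=0$.

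\section{Problem Statement}
The model is that of \cite{JJ}. Fix $0\le X\le N$ and $1\le T\le N$. There are $M$
message sets $\cW_m=(W_{m,1},\dots,W_{m,K_m})$, and $\cW$ denotes all of them. The
messages are independent and uniform on $\F_q^L$, where the scheme may choose $L$.
The set $\cW_m$ is assigned to the servers in $\cR_m\subset[N]$. Put
\[
\rho_m=|\cR_m|,\qquad \rho_{\min}=\min_m\rho_m,\qquad K_{\min}=\min_m K_m .
\]
Each message $W_{m,k}$ is encoded as a tuple $\overline W_{m,k}$ of shares, one for
each server in $\cR_m$. When $X=0$, every share is the message itself. The storage
$S_n$ consists of the shares held by Server $n$. To retrieve $W_{\mu,\kappa}$, the
user sends Server $n$ a query $Q_n^{[\mu,\kappa]}$. The queries are generated
independently of $S_{[N]}$. The server returns an answer $A_n^{[\mu,\kappa]}$, which
is a fixed function of its query and of $S_n$. A scheme must satisfy four constraints.
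\begin{description}
\item[{[Storage]}] The tuples $\overline W_{m,k}$ are mutually independent, and
$\overline W_{m,k}$ determines $W_{m,k}$.
\item[{[$X$-Security]}] $S_{\cX}$ is independent of $\cW$ whenever $|\cX|\le X$.
\item[{[$T$-Privacy]}] The distribution of $Q_{\cT}^{[\mu,\kappa]}$ is the same for
all $(\mu,\kappa)$ whenever $|\cT|\le T$.
\item[{[Correctness]}] $W_{\mu,\kappa}$ is determined by
$A_{[N]}^{[\mu,\kappa]}$ and $Q_{[N]}^{[\mu,\kappa]}$.
\end{description}
Since $T\ge1$, the normalized download $D_n=H(A_n^{[\mu,\kappa]})/L$ does not depend on
$(\mu,\kappa)$. The rate of the scheme is $R=1/(D_1+\dots+D_N)$. The capacity $C$ is
the supremum of the rates of all schemes, or $0$ if there is no scheme. The asymptotic
capacity $C_\infty$ is the limit of $C$ as $K_{\min}\to\infty$, with the sets $\cR_m$
fixed.

\section{Results}
All three theorems are governed by the family of sets
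\begin{equation}\label{eq:E}
\cE=\big\{\cR_m\setminus(\cX\cup\cT)\ \big|\ m\in[M],\ \cX,\cT\subset[N],\
|\cX|=X,\ |\cT|=T\big\}.
\end{equation}
We begin with achievability. The first assertion below gives \cite[Theorem 1]{JJ}.

\begin{theorem}\label{thm:ach}
For every storage pattern, every $q$ and all $K_1,\dots,K_M$,
\begin{equation}\label{eq:main}
C\ge\frac{\rho_{\min}-X-T}{N}.
\end{equation}
More generally, $C\ge L/(d_1+\dots+d_N)$ for any integers $L\ge1$ and
$d_1,\dots,d_N\ge0$ such that
\begin{equation}\label{eq:cond}
\sum_{n\in e}d_n\ge L\qquad\text{for all } e\in\cE .
\end{equation}
\end{theorem}
The proof is in Section \ref{sec:ach}. To state the converse, define
\begin{equation}\label{eq:LP}
\cD=\Big\{(D_1,\dots,D_N)\in\mathbb R_+^N\ \Big|\ \sum_{n\in e}D_n\ge1
\text{ for all } e\in\cE\Big\},\qquad D^*=\min_{\cD}\ (D_1+\dots+D_N).
\end{equation}
If $\rho_{\min}\le X+T$, then $\emptyset\in\cE$ and $D^*=\infty$. Otherwise, every
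subset of $\cR_m$ of size $\rho_m-X-T$ belongs to $\cE$, and every member of $\cE$
contains such a subset for some $m$. So $\cD$ is the region defined in \cite{JJ}, and
letting $K_{\min}\to\infty$ in the next theorem gives \cite[Theorem 2]{JJ}.

\begin{theorem}\label{thm:conv}
For every storage pattern, $C\le 1/D^*+1/K_{\min}$.
\end{theorem}
The proof is in Section \ref{sec:conv}. When $D^*$ is finite, the linear program
\eqref{eq:LP} has integer data, so it has a rational optimum $(d_1/L,\dots,d_N/L)$.
These integers satisfy \eqref{eq:cond}, and Theorem \ref{thm:ach} gives $C\ge1/D^*$.
We thus recover \cite[Corollary 1]{HJ}.

\begin{corollary}\label{cor:cap}
For every storage pattern, $C_\infty=1/D^*$.
\end{corollary}

The last theorem evaluates $D^*$ when there are few copies. Put $r=X+T$. Let $G$ be the
simple graph on $[N]$ in which two servers are adjacent if some $\cR_m$ contains both.
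Let $\cN_{r+1}$ be the union of the sets $\cR_m$ of size $r+1$, and let
$\cN_{r+2}=[N]\setminus\cN_{r+1}$. A \emph{$2$-matching} assigns non-negative integer
weights to the edges of a graph, with total weight at most $2$ at each vertex. Write
$\nu_2$ for the largest total weight of a $2$-matching.

\begin{theorem}\label{thm:match}
If $\rho_m\le r+2$ for all $m$, then
\[
C_\infty=\begin{cases}
0,&\rho_{\min}\le r,\\[2pt]
\dfrac{2}{\nu_2(G[\cN_{r+2}])+2|\cN_{r+1}|},&\rho_{\min}>r.
\end{cases}
\]
\end{theorem}
The proof is in Section \ref{sec:match}. The case $X=0$ is \cite[Theorem 3]{JJ}, with
the two sets of servers as they are defined in the proof of that theorem.

\subsection{Examples}
Both examples have $X=0$ and $T=1$.
\begin{enumerate}
\item Suppose that every message is stored at three servers. Each member of $\cE$ has
at least two elements, so $L=2$ and $d_1=\dots=d_N=1$ satisfy \eqref{eq:cond}. The rate
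$2/N$ is achievable.
\item Take the storage sets $\{1,2,3\}$, $\{1,3,4\}$, $\{4,5,7\}$, $\{4,6,7\}$,
$\{7,8\}$ from \cite{JJ}, where the rate $2/9$ is reached by eliminating servers and
simulating an extra one through private computation. Here it is enough to check that
$L=2$ and $(d_1,\dots,d_8)=(1,1,1,2,0,0,2,2)$ satisfy \eqref{eq:cond}.
\end{enumerate}

\subsection{Solution Structure based on Replicated Secret Sharing}
The schemes of \cite{JJ,HJ} confine the products that involve noise to a subspace,
which the user then removes. In the scheme below there is nothing to remove, because
all the products together add up to the desired message. It only remains to transmit
their sum.

In the first example, each product is a vector $P=(p_1,p_2)$ known to some two servers
$u$ and $v$. Give Server $n$ the vector $g_n=(1,\beta_n)$, with the $\beta_n$ distinct.
Then
\[
P=\frac{p_2-\beta_vp_1}{\beta_u-\beta_v}\,g_u+\frac{p_2-\beta_up_1}{\beta_v-\beta_u}\,g_v .
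\]
Server $u$ takes the first coefficient and Server $v$ takes the second. Each server
adds up the coefficients that it has taken and returns this one symbol $y_n$. The sum
of all the products is $\sum_n y_ng_n$, whichever pairs of servers were involved.

\section{Proof of Theorem \ref{thm:ach}}\label{sec:ach}
Every member of $\cE$ has at least $\rho_{\min}-X-T$ elements. So \eqref{eq:main} is
either trivial or the case $d_n=1$, $L=\rho_{\min}-X-T$ of the general assertion, which
we now prove. Put $d=d_1+\dots+d_N$. We may assume that $q\ge d$. Otherwise, work over
$\F_{q^s}$ with $q^s\ge d$, which multiplies both the message length and the download
by $s$.

To \emph{split} a vector means to choose pieces uniformly at random, subject to their
sum being that vector. If any one piece is withheld, the others are jointly uniform,
whatever the vector was.

\paragraph{Storage.} Split each message, independently of the others, into pieces
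indexed by the $X$-element subsets of $[N]$:
\[
W_{m,k}=\sum_{|\cX|=X}W_{m,k}^{\cX}.
\]
Store $W_{m,k}^{\cX}$ at all servers in $\cR_m\setminus\cX$. This set is nonempty by
\eqref{eq:cond}, so the storage constraint holds. A group of at most $X$ servers lies
inside some $\cX$ and misses the piece with that index in every message, so
$X$-security holds. For $X=0$ the only piece is the message itself.

\paragraph{Queries.} Let $\lambda=(\lambda_{m,k})$ be the vector over $\F_q$ with $1$ in
position $(\mu,\kappa)$ and $0$ elsewhere. The user splits it into pieces indexed by
the $T$-element subsets of $[N]$,
\[
\lambda=\sum_{|\cT|=T}\lambda^{\cT},
\]
and sends $\lambda^{\cT}$ to all servers outside $\cT$. A group of at most $T$ servers
misses a piece, so $T$-privacy holds.

\paragraph{Answers.} Multiplying out,
\begin{equation}\label{eq:expand}
W_{\mu,\kappa}=\sum_{m,k}\lambda_{m,k}W_{m,k}
=\sum_{m,k,\cX,\cT}\lambda^{\cT}_{m,k}W^{\cX}_{m,k}.
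\end{equation}
Denote the terms of the last sum by $P_1,\dots,P_J\in\F_q^L$. If $P_j$ is the term with
index $(m,k,\cX,\cT)$, then every server in $e_j=\cR_m\setminus(\cX\cup\cT)\in\cE$ has
both factors and can compute $P_j$.

Choose distinct $\beta_1,\dots,\beta_d\in\F_q$ and put
$g_i=(1,\beta_i,\dots,\beta_i^{L-1})$. By the Vandermonde determinant, any $L$ of these
vectors form a basis of $\F_q^L$. Distribute them so that Server $n$ owns $d_n$ of
them. By \eqref{eq:cond}, for each $j$ we can fix in advance a basis
$(g_i)_{i\in\cB_j}$ whose vectors are all owned by servers in $e_j$. Those servers
expand $P_j$ in this basis, and the owner of $g_i$ returns the symbol $y_i$, where
\[
P_j=\sum_{i\in\cB_j}c_{j,i}\,g_i,\qquad\qquad y_i=\sum_{j:\ i\in\cB_j}c_{j,i}.
\]

\paragraph{Decoding.} From the $d$ downloaded symbols the user computes
\[
\sum_{i=1}^d y_i\,g_i=\sum_{j=1}^J\sum_{i\in\cB_j}c_{j,i}\,g_i
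=\sum_{j=1}^JP_j=W_{\mu,\kappa}.
\]
The scheme is therefore correct, and its rate is at least $L/d$. \hfill$\square$

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}
Fix a scheme of rate $R$ and a set $e=\cR_m\setminus(\cX\cup\cT)\in\cE$. Let $Z$ be the
storage of the servers in $\cX\cup([N]\setminus\cR_m)$. It is a function of $(Y,Y')$,
where $Y$ consists of the shares of $\cW_m$ held in $\cX$, and $Y'$ consists of all
shares of the other message sets. By $X$-security, $Y$ is independent of $\cW_m$. By
the storage constraint, $Y'$ is independent of $(\cW_m,Y)$. Hence $Z$ is independent of
$\cW_m$.

Write $Q^k,A^k$ for the queries and answers under the demand $(m,k)$. The answers of
the servers outside $e\cup\cT$ are functions of $(Z,Q^k)$. By correctness, $W_{m,k}$ is
therefore a function of $(A_e^k,A_\cT^k,Z,Q^k)$, and
\begin{align}
L\sum_{n\in e}D_n\ \ge\ H(A_e^k)&\ge H(W_{m,k}\mid A^k_\cT,Z,Q^k)\notag\\
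&=H(W_{m,k}\mid A^k_\cT,Z,Q^k_\cT)\label{eq:drop}\\
&=H(W_{m,k}\mid A^1_\cT,Z,Q^1_\cT).\label{eq:swap}
\end{align}
For both equalities, note that $(W_{m,k},A^k_\cT,Z)$ is a function of
$(S_{[N]},Q^k_\cT)$. Step \eqref{eq:drop} holds because $Q^k$ is independent of
$S_{[N]}$ given $Q^k_\cT$. Step \eqref{eq:swap} holds because, by $T$-privacy,
$(S_{[N]},Q^k_\cT)$ and $(S_{[N]},Q^1_\cT)$ have the same distribution.

Sum over $k\in[K_m]$ and use the subadditivity of entropy. Since $\cW_m$ is independent
of $(Z,Q^1_\cT)$,
\[
K_mL\sum_{n\in e}D_n\ \ge\ H(\cW_m\mid A^1_\cT,Z,Q^1_\cT)\ \ge\ K_mL-H(A^1_\cT)
\ \ge\ K_mL-L/R .
\]
Thus $\sum_{n\in e}D_n\ge\theta$ for all $e\in\cE$, where $\theta=1-1/(K_{\min}R)$. If
$\theta\le0$, then $R\le1/K_{\min}$. If $\theta>0$, then
$(D_1,\dots,D_N)/\theta\in\cD$, so $D^*\le1/(\theta R)$. This says that
$R-1/K_{\min}\le1/D^*$. \hfill$\square$

\section{Proof of Theorem \ref{thm:match}}\label{sec:match}
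By Corollary \ref{cor:cap} we only have to compute $D^*$, and we may assume that
$\rho_{\min}>r$. The constraints of $\cD$ are then $D_n\ge1$ for $n\in\cN_{r+1}$, and
$D_u+D_v\ge1$ for each pair of servers in a set $\cR_m$ of size $r+2$. Pairs that meet
$\cN_{r+1}$ give redundant constraints, and the other pairs are exactly the edges of
$G'=G[\cN_{r+2}]$. Hence $D^*=|\cN_{r+1}|+\tau$, where $\tau$ is the least total weight
of a fractional vertex cover of $G'$, that is, of non-negative weights with
$D_u+D_v\ge1$ on every edge. It remains to recall why $2\tau=\nu_2(G')$, which is a
classical fact \cite[Chapter 30]{Schrijver}.

For any $2$-matching $x$ and any fractional vertex cover,
\[
\sum_{uv}x_{uv}\le\sum_{uv}x_{uv}(D_u+D_v)\le2\sum_uD_u ,
\]
so $\nu_2(G')\le2\tau$. Conversely, form the bipartite graph with two copies $u',u''$
of each vertex $u$, and edges $u'v''$ and $v'u''$ for each edge $uv$ of $G'$. K\H{o}nig's
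theorem \cite[Chapter 16]{Schrijver} states that a bipartite graph has a matching and a
vertex cover of the same size, say $s$. The matching projects to a $2$-matching of $G'$
of weight $s$. Letting $D_u$ be half the number of copies of $u$ in the cover gives a
fractional vertex cover of weight $s/2$. So $2\tau\le s\le\nu_2(G')$. \hfill$\square$

\section{Conclusion}
The achievable rates for GXSTPIR follow from the expansion \eqref{eq:expand} and a
change of basis. The set $\cR_m\setminus(\cX\cup\cT)$ consists of the servers that can
compute a term of this expansion, and it is also the set whose download the converse
bounds from below. This explains why the linear program is tight.

The simpler scheme is less economical in storage and upload. A share has
$\binom{N-1}{X}L$ symbols and a query has $\binom{N-1}{T}$ symbols per message, whereas
the scheme of \cite{JJ} for \eqref{eq:main} uses $L$ symbols for each. Neither cost
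enters the definition of capacity or the theorems proved here. Where these costs matter,
the algebraic schemes of \cite{JJ,HJ} remain preferable.

\end{document}
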